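\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\oD}{\overline{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the exact confinement of the second harmonic in nonlinear media of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

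\begin{abstract}
A medium with a quadratic nonlinearity, illuminated at frequency $\omega$, produces a wave at frequency $2\omega$. Cakoni, Hovsepyan, Lassas and Vogelius asked whether this wave can vanish identically outside the medium. For the scalar model we show that it can, in every dimension $d\ge2$ and without any symmetry. Let $2\omega_*$ be the lowest Dirichlet frequency of a smooth medium $D$ with positive susceptibilities. Every $\omega$ in an interval $(\omega_*,\omega_*+\delta)$ is a second-harmonic transmission eigenvalue, with an eigenfunction that is smooth up to the boundary. For analytic coefficients, an exterior source can produce a confined second harmonic, with a fundamental field free of zeros on $\partial D$, if and only if $\partial D$ is analytic. Every $\omega>\omega_*$ becomes a second-harmonic non-scattering frequency, with an entire incident wave, after an arbitrarily small volume of material is removed. The threshold $\omega_*$ is sharp for real fields.
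\end{abstract}

\section{Introduction}

In second-harmonic generation, a wave of frequency $\omega$ polarizes a crystal at frequency $2\omega$, and the resulting wave acts back on the original one \cite{boyd}. We use the scalar model of \cite{CHLV}, with the background wave speed equal to one. The medium occupies a bounded domain $D\subset\RR^d$, $d\geq 2$, in which the two fields satisfy
\begin{equation}\label{SHG}
\begin{cases}
\Delta E_1+\omega^2q_1E_1=-\omega^2\chi_1E_2\overline{E}_1,\\[.05in]
\Delta E_2+4\omega^2q_2E_2=-\omega^2\chi_2E_1^2 .
\end{cases}
\end{equation}
Here $q_1,q_2$ are the permittivities seen by the two waves, which may be equal, and $\chi_1,\chi_2$ are the nonlinear susceptibilities.

\medskip
\noindent{\bf The Scattering Problem.} Outside $D$ we have $E_1=E^{\rm in}+E_1^{\rm sc}$ and $E_2=E_2^{\rm sc}$, where
\begin{equation}\label{ext}
(\Delta+\omega^2)E_1^{\rm sc}=0,\qquad (\Delta+4\omega^2)E_2^{\rm sc}=0\qquad\text{in }\RR^d\setminus\oD .
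\end{equation}
Both scattered fields obey the Sommerfeld radiation condition, and $E_1,E_2\in C^1(\RR^d)$. Let $G$ be the outgoing solution of $(\Delta+\omega^2)G=-\delta_0$. We consider two kinds of incident field. The first is the field $G*J$ of an \emph{exterior source} $J\in C_c^\infty(\RR^d\setminus\oD)$. The second is an entire solution of the Helmholtz equation, such as a \emph{Herglotz wave}
\[
E^{\rm in}(x)=\int_{S^{d-1}}e^{i\omega x\cdot\xi}g(\xi)\,dS(\xi),\qquad g\in L^2(S^{d-1}).
\]

Cakoni, Hovsepyan, Lassas and Vogelius \cite{CHLV} asked whether this problem has nontrivial solutions with $E_2^{\rm sc}\equiv0$. They formulated the corresponding transmission eigenvalue problem on a general domain and left its analysis open. They also suggested that the passage from an eigenfunction to an incident wave should be tied to the regularity of the medium. Their theorems concern slabs and radial fields in balls, where they exclude eigenfunctions of bounded size at low frequency and treat a forced and a decoupled version of the system. Ayala, Blanco, Cakoni, Hovsepyan and Vogelius \cite{ABCHV} recently gave a computer-assisted proof that a homogeneous slab has an interval of eigenvalues. They indicate that their method extends to spherically symmetric media. In both papers the problem is a system of ordinary differential equations. Related phenomena are known for coupled-wave models \cite{Longhi} and for periodic structures with bound states in the continuum \cite{YL}.

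Much more is known for linear media; see the survey \cite{CVsurvey}. For contrasts of one sign, real transmission eigenvalues exist on general domains and form a discrete set \cite{PS,CGH}. Non-scattering forces the boundary to be regular wherever the contrast and the incident wave do not vanish \cite{CV,SS}. Analytic domains and quadrature domains are non-scattering for suitably constructed contrasts \cite{SS,KLSS}.

In this paper we prove existence for the fully coupled system \eqref{SHG} on an arbitrary smooth domain with prescribed coefficients. We then show that the solutions can be excited by both kinds of incident field. The second harmonic in our solutions is close to a large multiple of the first Dirichlet eigenfunction. It expels the fundamental field from the bulk into a thin layer along $\partial D$. In that layer the source $\chi_2E_1^2$ cancels the normal derivative of the second harmonic, and so prevents it from radiating.

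\section{Formulation of the Problem and the Main Results}

We call a bounded domain \emph{admissible} if it is connected and has a $C^\infty$ boundary and a connected exterior. Throughout, $D$ is admissible, $\nu$ is its outward normal, and
\begin{equation}\label{coef}
q_1,q_2,\chi_1,\chi_2\in C^\infty(\oD;\RR),\qquad q_2,\chi_1,\chi_2>0\quad\text{on }\oD .
\end{equation}
The coefficients do not depend on $\omega$. A subdomain of $D$ is always regarded as a medium with the same coefficients. The vanishing of $E_2^{\rm sc}$ amounts to
\begin{equation}\label{cauchy}
E_2=\partial_\nu E_2=0\qquad\text{on }\partial D .
\end{equation}
The following terminology comes from \cite{CHLV}.
\begin{itemize}
\item[\bf(N1)] $\omega$ is a \emph{second-harmonic non-scattering frequency} if, for some entire incident field, the scattering problem has a nontrivial solution with $E_2^{\rm sc}\equiv0$.
\item[\bf(N2)] $\omega$ is a \emph{second-harmonic transmission eigenvalue} if there are a nontrivial solution of \eqref{SHG}, \eqref{cauchy} and a solution $V$ of $(\Delta+\omega^2)V=0$ in $D$, such that $E_1-V$ has on $\partial D$ the Cauchy data of an outgoing solution in the exterior.
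\end{itemize}
Let $\omega_*=\omega_*(D)>0$ and $\varphi>0$ be determined by
\begin{equation}\label{phi}
\Delta\varphi+4\omega_*^2q_2\varphi=0\ \text{ in }D,\qquad \varphi=0\ \text{ on }\partial D,\qquad\int_Dq_2\varphi^2=1,
\end{equation}
and put $I=\int_{\partial D}\chi_1^{-1/3}|\partial_\nu\varphi|^{5/3}\,dS$.

\subsection{About transmission eigenvalues of a general domain}

\begin{theorem}\label{T1}
There exists $\delta>0$ such that every $\omega\in(\omega_*,\omega_*+\delta)$ is a second-harmonic transmission eigenvalue. The fields $E_1,E_2$ can be chosen real and in $C^\infty(\oD)$, with $E_1>0$ on $\partial D$ and $E_2<0$ in $D$. As $\tau:=4(\omega^2-\omega_*^2)/(bI)$ tends to zero,
\begin{equation}\label{asym}
\begin{aligned}
\omega^2E_1&=\tau^{-2}\big(U(0)\,\chi_1^{1/6}\chi_2^{-1/2}|\partial_\nu\varphi|^{2/3}+O(\tau)\big)&&\text{uniformly on }\partial D,\\
\omega^2E_2&=-\tau^{-3}\big(\varphi+O(\tau)\big)&&\text{uniformly in }D .
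\end{aligned}
\end{equation}
Here $b$ and $U(0)$ are the universal positive constants defined in Lemma~\ref{Lprofile}.
\end{theorem}

In particular, the second-harmonic transmission spectrum of such a medium is never discrete. The proof is given in Section~\ref{S4}.

\subsection{About confinement in the presence of an exterior source}

\begin{theorem}\label{T2}
Assume that the coefficients are real analytic on $\oD$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\partial D$ is real analytic.
\item[(ii)] For some $\omega>0$ there is an exterior source for which the scattering problem has a solution with $E_2^{\rm sc}\equiv0$ and with $E_1$ nowhere zero on $\partial D$.
\item[(iii)] Such a source exists for every $\omega\in(\omega_*,\omega_*+\delta)$.
\end{enumerate}
\end{theorem}

For a homogeneous material, changing the frequency is equivalent to dilating $D$. Thus, at any given frequency, every analytic admissible shape can confine its second harmonic for a whole interval of sizes.

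\subsection{About non-scattering frequencies}

By Theorem~\ref{T2}, the eigenfunctions of Theorem~\ref{T1} cannot always come from entire incident waves. A small change of the domain removes the obstruction.

\begin{theorem}\label{T3}
Let $\eta>0$ and let $j\ge1$ be an integer.
\begin{enumerate}
\item[(i)] For every $\omega\in(\omega_*,\omega_*+\delta)$ there is a $C^j$ diffeomorphism $\Phi$, with $\|\Phi-{\rm id}\|_{C^j}<\eta$, such that $D'=\Phi(D)\subset D$ is admissible and $\omega$ is a second-harmonic non-scattering frequency of $D'$.
\item[(ii)] For every $\omega>\omega_*$ there is an admissible domain $D'\subset D$, diffeomorphic to $D$ and with $|D\setminus D'|<\eta$, such that $\omega$ is a second-harmonic non-scattering frequency of $D'$.
\end{enumerate}
In both cases the incident field is a Herglotz wave, and $E_1,E_2$ are real and not identically zero in $D'$.
\end{theorem}

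For a ball with radial coefficients no deformation is needed in (i); see Remark~\ref{Rball}.

\subsection{About frequencies below the threshold}

The last result shows that $\omega_*$ is intrinsic to the problem. Its first part is the multidimensional form of an observation in \cite{CHLV}.

\begin{theorem}\label{T4}\mbox{}
\begin{enumerate}
\item[(i)] If $0<\omega\le\omega_*(D)$, then on no admissible $D'\subset D$ does \eqref{SHG}, \eqref{cauchy} have a nontrivial solution in $C^2(\overline{D'})$ with $E_1$ real.
\item[(ii)] For $(q_1,q_2,\chi_1,\chi_2)$ in a residual subset of the class \eqref{coef}, there are at most countably many $\omega\in(0,\omega_*)$ for which \eqref{SHG}, \eqref{cauchy} has a complex-valued solution in $C^\infty(\oD)$ with $E_1$ nowhere zero on $\partial D$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our solutions have large amplitude. As in (N1), we assert the existence of a solution of the scattering problem, and make no claim about its uniqueness or stability. We do not decide whether one may take $\delta=\infty$ in Theorem~\ref{T1}.
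\end{remark}

\section{The Fredholm property of the linearized system}

Set $u=\omega^2E_1$ and $W=-\omega^2E_2$. Then \eqref{SHG}, \eqref{cauchy} becomes
\begin{equation}\label{sys}
\begin{cases}
\Delta u+\omega^2q_1u=\chi_1W\overline u&\text{in }D,\\
\Delta W+4\omega^2q_2W=\chi_2u^2&\text{in }D,\\
W=\partial_\nu W=0&\text{on }\partial D .
\end{cases}
\end{equation}
For real solutions the first equation reads $(\Delta+\omega^2)u=-m$, where
\begin{equation}\label{m}
m=\big(\omega^2(q_1-1)-\chi_1W\big)u .
\end{equation}
Hence $V=\omega^{-2}(u-G*(1_Dm))$ has the properties required in (N2), and for Theorem~\ref{T1} it suffices to solve \eqref{sys}.

Fix $p\in(d,\infty)$ and let
\[
\CX=W^{2,p}(D)\times\big(W^{4,p}(D)\cap H_0^2(D)\big),\qquad\CY=L^p(D)\times W^{2,p}(D).
\]
These spaces consist of real functions in Section~\ref{S4} and of complex functions in Section~\ref{S7}. Consider a system with smooth coefficients,
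\begin{equation}\label{model}
\Delta v+a_1v+a_2w=f,\qquad\Delta w+a_3w-\gamma v=g,\qquad w=\partial_\nu w=0\ \text{ on }\partial D.
\end{equation}
Where $\gamma\ne0$ we can solve the second equation for $v$. The first then becomes a fourth order equation for $w$, with principal part $\gamma^{-1}\Delta^2$ and Dirichlet boundary conditions. If $B'\Subset B$ are concentric balls and $|\gamma|\ge c>0$ on $B\cap D$, the local estimates of \cite{ADN} therefore give
\begin{equation}\label{local}
\|v\|_{W^{2,p}(B'\cap D)}+\|w\|_{W^{4,p}(B'\cap D)}\le C\big(\|w\|_{L^\infty(B\cap D)}+\|f\|_{L^p(B\cap D)}+\|g\|_{W^{2,p}(B\cap D)}\big).
\end{equation}
The constant depends on $c$, on the radii, and on bounds in $B$ for finitely many derivatives of the coefficients and of the boundary.

\begin{lemma}\label{LFred}
Let $\gamma\in C^\infty(\oD;\mathbb C)$ have no zeros on $\partial D$. Then $T(v,w)=(\Delta v,\Delta w-\gamma v)$ is a Fredholm operator $\CX\to\CY$ of index at most zero. The index is zero if $\gamma>0$ on $\partial D$.
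\end{lemma}

\begin{proof}
The system is elliptic in the sense of Douglis and Nirenberg, with weights $(2,4)$ for the unknowns and $(0,-2)$ for the equations. The elimination above shows that the complementing condition holds. So $T$ is an elliptic boundary value problem, and is Fredholm. If $T(v',w')=0$, Green's formula shows that the functional $(f,g)\mapsto\int_D(fw'+gv')$ annihilates the range. Thus the index is at most zero. If $\gamma>0$ on $\partial D$, we deform $\gamma$ linearly to $1$, for which $T$ is invertible.
\end{proof}

The terms $a_1v$, $a_2w$, $a_3w$ in \eqref{model} are compact from $\CX$ to $\CY$, and the same is true of a term $a_1\overline v$ in the first equation. So the lemma applies to the linearizations of \eqref{sys}.

\begin{lemma}\label{Lreg}
If $(u,W)\in\CX$ solves \eqref{sys} and $u$ has no zeros on $\partial D$, then $u,W\in C^\infty(\oD)$. Solutions in $\CX$ of the system linearized at $(u,W)$, with smooth right hand sides, are also smooth on $\oD$.
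\end{lemma}

\begin{proof}
Suppose $u\in W^{k,p}$ and $W\in W^{k+2,p}$ for some $k\ge2$. Then $\Delta u\in W^{k,p}$, and hence $\Delta(\chi_2u^2)\in W^{k-1,p}$. The second equation gives $\Delta^2W\in W^{k-1,p}$, so $W\in W^{k+3,p}$ and $u^2\in W^{k+1,p}$. It follows that $u\in W^{k+1,p}$ near $\partial D$. In the interior this follows from the first equation. For the linearized system, with unknown $(v,w)$, repeat the induction with $uv$ in place of $u^2$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

\subsection{The main idea and two auxiliary lemmas}

We look for real solutions $u=\e^{-2}v_\e$, $W=\e^{-2}w_\e$, with $\omega^2=\omega_*^2+\mu$ and with $\e,\mu$ small. They must satisfy
\begin{equation}\label{scaled}
\e^2(\Delta+\omega^2q_1)v_\e=\chi_1w_\e v_\e,\qquad\e^2(\Delta+4\omega^2q_2)w_\e=\chi_2v_\e^2,\qquad(v_\e,w_\e)\in\CX .
\end{equation}
We build an approximate solution from a one-dimensional profile, and correct it by means of a uniform linear estimate. This scheme is standard for concentrating solutions of elliptic equations; see for example \cite{MM,dPKW}. The difficulty here is that both boundary conditions fall on the same unknown. It is dealt with in Lemma~\ref{LLiou}. The next two lemmas are proved in the Appendix.

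\begin{lemma}\label{Lprofile}
There are smooth functions $U,P$ on $[0,\infty)$ such that
\[
U''=PU,\qquad P''=U^2,\qquad P(0)=P'(0)=0,\qquad P'(\infty)=1,\qquad U>0,\qquad U'<0 .
\]
The function $U$ and all its derivatives are $O(e^{-Ky})$ for every $K$. Consequently $Q(y)=P(y)-y$ is bounded, its derivatives decay in the same way, and $b:=\int_0^\infty yU^2\,dy$ is finite.
\end{lemma}

\begin{lemma}\label{LLiou}
Let $v,w$ be bounded functions on $\RR^d_+=\{(x',y):y>0\}$, with $(v,w)\in W^{2,p}\times W^{4,p}$ on bounded subsets. If
\begin{equation}\label{half}
\Delta v=Pv+Uw,\qquad\Delta w=2Uv,\qquad w=\partial_yw=0\ \text{ on }\{y=0\},
\end{equation}
then $v=w=0$.
\end{lemma}

Define
\[
\beta=\Big(\frac{|\nabla\varphi|^2+\varphi^2}{\chi_1}\Big)^{1/3},\qquad\alpha=\beta\sqrt{\chi_1/\chi_2},\qquad\rho=\frac\varphi\beta,\qquad y=\frac\rho\e .
\]
By Hopf's lemma, $\alpha$ and $\beta$ are smooth and positive on $\oD$, and $\rho$ is comparable to the distance from $\partial D$. Moreover
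\begin{equation}\label{ident}
\chi_2\alpha^2=\chi_1\beta^2\ \text{ in }D,\qquad|\nabla\rho|^2=\chi_1\beta\ \text{ on }\partial D .
\end{equation}
The approximate solution is
\[
v_0=\alpha U(y),\qquad w_0=\beta P(y)=\e^{-1}\varphi+\beta Q(y).
\]
It belongs to $\CX$. In this section $C$ and $c$ denote positive constants independent of $\e$.

For $x\in\oD$ let $|f|_{k,x}$ be the $W^{k,p}$ norm of $f(x+\e\,\cdot)$ on $B_1(0)\cap\e^{-1}(D-x)$. We use the norms
\begin{align*}
\|(v,w)\|_*&=\sup_De^y|v|+\sup_x|v|_{2,x}+\sup_x\frac{|w|_{4,x}}{1+y(x)},\\
\|(f,g)\|_{**}&=\sup_D\frac{e^y|f|}{1+y}+\sup_D\frac{|g|}{e^{-y}+\e}+\sup_x|g|_{2,x}.
\end{align*}
For fixed $\e$ the first is equivalent to the norm of $\CX$. The residuals
\[
R_1=\e^2(\Delta+\omega_*^2q_1)v_0-\chi_1w_0v_0,\qquad R_2=\e^2(\Delta+4\omega_*^2q_2)w_0-\chi_2v_0^2
\]
are, by \eqref{phi}, \eqref{ident} and Lemma~\ref{Lprofile},
\begin{align*}
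R_1&=\alpha(|\nabla\rho|^2-\chi_1\beta)U''+\e(2\nabla\alpha\cdot\nabla\rho+\alpha\Delta\rho)U'+\e^2(\Delta\alpha+\omega_*^2q_1\alpha)U,\\
R_2&=\beta(|\nabla\rho|^2-\chi_1\beta)Q''+\e(2\nabla\beta\cdot\nabla\rho+\beta\Delta\rho)Q'+\e^2(\Delta\beta+4\omega_*^2q_2\beta)Q .
\end{align*}
Since $|\nabla\rho|^2-\chi_1\beta$ is a smooth multiple of $\rho=\e y$, we obtain
\begin{equation}\label{res}
\|(R_1,R_2)\|_{**}\le C\e .
\end{equation}

\subsection{A uniform estimate for the linearization}

Let
\[
L(v,w,\mu)=\begin{pmatrix}\e^2(\Delta+\omega_*^2q_1)v-\chi_1(w_0v+v_0w)\\[.03in]
\e^2(\Delta+4\omega_*^2q_2)w-2\chi_2v_0v+4\e\mu q_2\varphi\end{pmatrix},
\]
and let $\CX_0$ consist of those $(v,w)\in\CX$ with $\int_Dq_2w\varphi=0$.

\begin{proposition}\label{Plin}
For small $\e$ the operator $L:\CX_0\times\RR\to\CY$ is invertible, and
\[
\|(v,w)\|_*+|\mu|\le C\|L(v,w,\mu)\|_{**}.
\]
\end{proposition}

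\begin{proof}
By Lemma~\ref{LFred}, $L$ has index zero, so it is enough to prove the estimate. Write $(f,g)=L(v,w,\mu)$, $F=\|(f,g)\|_{**}$ and $M=\sup_De^y|v|$.

\medskip\noindent\emph{Step 1: $w$ and $\mu$.} We claim that
\begin{equation}\label{step1}
|\mu|\le C(\e M+F),\qquad|w|\le C\big(M+F(1+y)\big).
\end{equation}
The second equation can be written as
\[
\e^2(\Delta+4\omega_*^2q_2)w+4\e\mu q_2\varphi=h_1+h_2,\qquad|h_1|\le C(M+F)e^{-y},\quad|h_2|\le\e F .
\]
Multiply by $\varphi$ and integrate. Since $\int_De^{-y}\varphi\le C\e^2$, this gives the bound for $\mu$.

Let $w_1$ and $\psi$ vanish on $\partial D$ and solve $\e^2\Delta w_1=h_1$ and $-\Delta\psi=1$. For small $\e$,
\[
-\e^2\Delta(1-e^{-y}+\psi)=(|\nabla\rho|^2-\e\Delta\rho)e^{-y}+\e^2\ge ce^{-y}.
\]
Indeed, $|\nabla\rho|$ is bounded below in a fixed collar of $\partial D$, and $e^{-y}=o(\e^2)$ outside it. The maximum principle gives $|w_1|\le C(M+F)$. The function $w_2=w-w_1$ vanishes on $\partial D$ and satisfies
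\[
|(\Delta+4\omega_*^2q_2)w_2|\le C(M+F/\e),\qquad\Big|\int_Dq_2w_2\varphi\Big|\le C(M+F).
\]
This Dirichlet problem does not depend on $\e$, and its kernel is spanned by $\varphi$. Hence $\|w_2\|_{C^1}\le C(M+F/\e)$. It follows that $|w_2|\le C\rho(M+F/\e)\le C(M+Fy)$, which proves \eqref{step1}.

\medskip\noindent\emph{Step 2: $v$ away from the boundary.} Let $\mathcal A=-\e^2(\Delta+\omega_*^2q_1)+\chi_1w_0$. We have $w_0\ge cy$ for $y\ge1$. So, for large $R$, on $\{y\ge R\}$ the zero order coefficient of $\mathcal A$ is positive and $\mathcal Ae^{-y}\ge c(1+y)e^{-y}$. On the same set, \eqref{step1} gives
\[
|\mathcal Av|=|f+\chi_1v_0w|\le C(F+M/R)(1+y)e^{-y},
\]
with constants independent of $R$. By the maximum principle, $M\le\sup_{y\le R}e^y|v|+C(F+M/R)$. Fixing $R$ large, we get
\begin{equation}\label{step2}
M\le C\Big(\sup_{y\le R}|v|+F\Big).
\end{equation}

\medskip\noindent\emph{Step 3: derivatives.} If ${\rm dist}(x,\partial D)\le3\e$, then $v_0\ge c$ on $B_{2\e}(x)\cap D$. After rescaling, \eqref{local} and \eqref{step1} give $|v|_{2,x}+|w|_{4,x}\le C(M+F)$. For the remaining $x$ we use interior estimates. The first equation gives $|\e^2\Delta v|\le C(M+F)$ throughout $D$, so $|v|_{2,x}\le C(M+F)$. The second then gives $|w|_{4,x}\le C(M+F)(1+y(x))$. Thus
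\begin{equation}\label{step3}
\|(v,w)\|_*+|\mu|\le C(M+F).
\end{equation}

\medskip\noindent\emph{Step 4: $M\le CF$.} If this fails, there are $\e_n\to0$ and $(v_n,w_n,\mu_n)$ with $M_n=1$ and $F_n\to0$. By \eqref{step2} there are points $x_n$ with $y(x_n)\le R$ and $|v_n(x_n)|\ge c$. Let $x_n'$ be the nearest point of $\partial D$. Take $x_n'$ as the origin, the inward normal as the last axis, and $\e_n/|\nabla\rho(x_n')|$ as the unit of length. The rescaled domains converge to $\RR^d_+$, and $y$ converges to the last coordinate.

By \eqref{step3}, after flattening the boundary, a subsequence of $(v_n/\alpha(x_n'),w_n/\beta(x_n'))$ converges on bounded sets, weakly in $W^{2,p}\times W^{4,p}$ and strongly in $C^1$. By \eqref{ident} the limit solves \eqref{half}. It is bounded, by \eqref{step1} and because $F_n\to0$. Its first component is not zero. This contradicts Lemma~\ref{LLiou}.
\end{proof}

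\subsection{Concluding the proof of Theorem~\ref{T1}}

Put $(v_\e,w_\e)=(v_0+v,w_0+w)$ with $(v,w)\in\CX_0$. Then \eqref{scaled} is equivalent to
\begin{equation}\label{fix}
(v,w,\mu)=L^{-1}\begin{pmatrix}-R_1+\chi_1vw-\e^2\mu q_1(v_0+v)\\[.03in]-R_2+\chi_2v^2-4\e^2\mu q_2(\beta Q(y)+w)\end{pmatrix}.
\end{equation}
Give $\CX_0\times\RR$ the norm $\|(v,w)\|_*+|\mu|$. We have $1+y\le C/\e$, and $W^{2,p}$ is an algebra. So the quadratic terms in the parentheses come from bilinear maps that are bounded into $\|\cdot\|_{**}$, uniformly in $\e$. The linear terms have norm $O(\e)$.

By Proposition~\ref{Plin} and \eqref{res}, the right hand side of \eqref{fix} has norm $O(\e)$ at the origin. Its Lipschitz constant on the ball of radius $r$ is at most $C(r+\e)$. For a small fixed $r$ and all small $\e$, there is therefore a unique fixed point in that ball, and
\begin{equation}\label{small}
\|(v,w)\|_*+|\mu|\le C\e .
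\end{equation}
The map depends continuously on $\e>0$, and hence so does the fixed point.

From \eqref{small} we get $v_\e=\alpha U(0)+O(\e)>0$ on $\partial D$. Since $w$ has zero Cauchy data, we also get $|w|\le C\e\min(y,y^2)$, while $w_0\ge c\min(y,y^2)$. So $w_\e>0$ in $D$. The solution is smooth by Lemma~\ref{Lreg}.

To find $\mu$, note that $\chi_2\alpha^2\beta/|\nabla\rho|=\chi_1^{-1/3}|\partial_\nu\varphi|^{5/3}$ on $\partial D$ and that $\varphi=\e\beta y$. For an exponentially decaying function $\Theta$, the coarea formula gives
\begin{equation}\label{coarea}
\int_D\chi_2\alpha^2\,\Theta(y)\,\varphi\,dx=\e^2I\int_0^\infty y\,\Theta(y)\,dy+O(\e^3).
\end{equation}
Multiplying the second equation in \eqref{scaled} by $\varphi$ and integrating, we find
\[
4\e^2\mu\int_Dq_2w_\e\varphi=\int_D\chi_2v_\e^2\varphi=\e^2bI+O(\e^3).
\]
The integral on the left is $\e^{-1}+O(1)$. Hence
\begin{equation}\label{mu}
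4\mu=\e\,bI+O(\e^2).
\end{equation}
By continuity, $\mu$ takes all sufficiently small positive values. Finally, $\tau=\e(1+O(\e))$, so \eqref{asym} follows from \eqref{small}. \qed

\begin{remark}\label{Runif}
Suppose $D$ runs through a family $D_t=\Psi_t(D)\subset D$, $0\le t\le1$, where $\Psi_t$ is a smooth isotopy. The first eigenvalue is simple, so $\omega_*(D_t)$ is continuous in $t$, and so is $\varphi_t\circ\Psi_t$ in every $C^k$ norm. The constants above are then uniform in $t$; in Step~4 one simply allows $t$ to depend on $n$. Therefore $\delta$ can be chosen independent of $t$. The same applies to Proposition~\ref{Pnondeg} below.
\end{remark}

\begin{remark}\label{Rball}
For a ball with radial coefficients the fixed point is radial, by uniqueness. Then $V$ is a regular radial solution of the Helmholtz equation, that is, a Herglotz wave with constant density. So the whole interval consists of non-scattering frequencies.
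\end{remark}

In Section~\ref{S6} we shall need nondegeneracy at a fixed frequency. We decrease $\delta$ so that the next proposition applies.

\begin{proposition}\label{Pnondeg}
For small $\e$, the linearization of \eqref{scaled} at $(v_\e,w_\e)$, with $\omega$ held fixed, is an isomorphism between the real spaces $\CX$ and $\CY$.
\end{proposition}

\begin{proof}
The index is zero by Lemma~\ref{LFred}. Let $(v,w)$ belong to the kernel. By \eqref{small} and the bilinear bounds above, $\|L(v,w,0)\|_{**}\le C\e\|(v,w)\|_*$.

The profile equations are invariant under $(U,P)\mapsto(k^2U(k\,\cdot),k^2P(k\,\cdot))$. So $\dot U=2U+yU'$ and $\dot P=2P+yP'$ solve their linearization. Also $\dot P(0)=\dot P'(0)=0$ and $\dot P=3y+2Q+yQ'$. Let $\dot v=\alpha\dot U(y)$ and $\dot w=\beta\dot P(y)$. Then $\|(\dot v,\dot w)\|_*\le C$, and the computation that gave \eqref{res} gives $\|L(\dot v,\dot w,0)\|_{**}\le C\e$.

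Choose $t$ with $(v,w)-t(\dot v,\dot w)\in\CX_0$. Proposition~\ref{Plin} yields
\[
\|(v,w)-t(\dot v,\dot w)\|_*\le C\e|t| .
\]
If $(v,w)\neq0$ we may thus assume $t=1$. Multiplying the second linearized equation by $\varphi$ gives
\[
4\e^2\mu\int_Dq_2w\varphi=2\int_D\chi_2v_\e v\varphi .
\]
The integral on the left is $3\e^{-1}+O(1)$, so by \eqref{mu} the left side is $3bI\e^2+O(\e^3)$. On the other hand,
\[
2\int_0^\infty yU\dot U\,dy=4b+\int_0^\infty y^2(U^2)'\,dy=2b .
\]
By \eqref{coarea} the right side is $2bI\e^2+O(\e^3)$. This is a contradiction for small $\e$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

We use the classical regularity theorem for nonlinear elliptic systems with complementing boundary conditions on a smooth boundary \cite[Chapter~6]{Morrey}, \cite{KNS}. It states that a solution whose derivatives, up to the orders of the system, are H\"older continuous up to the boundary is smooth up to the boundary if the equations and boundary conditions are smooth. It is analytic up to the boundary if they and the boundary are analytic.

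\begin{proof}[Proof that (i) implies (iii)]
Let $(u,W)$ be the solution from Theorem~\ref{T1}. Near $\partial D$,
\[
u=\big((\Delta W+4\omega^2q_2W)/\chi_2\big)^{1/2}>0 .
\]
Substituting this in the first equation of \eqref{sys} gives an analytic elliptic equation of fourth order for $W$, with zero Dirichlet data. So $W$, and with it $u$, is analytic up to $\partial D$.

The Cauchy--Kovalevskaya theorem provides a solution of the Helmholtz equation in an exterior collar of $\partial D$ with the same Cauchy data as $u$. This extends $u$ to a neighborhood $\Omega$ of $\oD$, where $(\Delta+\omega^2)u=-1_Dm$. Let $\theta\in C_c^\infty(\Omega)$ equal one near $\oD$. Then $(\Delta+\omega^2)(\theta u)=-1_Dm-J$ with $J\in C_c^\infty(\RR^d\setminus\oD)$, and hence
\[
\theta u=G*J+G*(1_Dm).
\]
Thus $E_1=\omega^{-2}\theta u$ and $E_2=-\omega^{-2}1_DW$ solve the scattering problem with source $\omega^{-2}J$.
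\end{proof}

Clearly (iii) implies (ii). On a smooth domain, solutions of the scattering problem are smooth up to $\partial D$ from both sides, by the usual bootstrap for transmission problems. So the next proposition shows that (ii) implies (i). It is the counterpart of the linear results in \cite{CV,SS}, and its proof uses the hodograph and reflection method of \cite{KNS}.

\begin{proposition}\label{Pfb}
Suppose only that $\partial D$ is $C^5$. Consider a solution of the scattering problem that is $C^4$ up to $\partial D$ from both sides, with $E_2^{\rm sc}\equiv0$. If $x_0\in\partial D$ and $E_1(x_0)\ne0$, then $\partial D$ is smooth near $x_0$. It is analytic near $x_0$ if the coefficients are analytic.
\end{proposition}

\begin{proof}
Let $x_0=0$, with inward normal $e_d$. Using the symmetry
\begin{equation}\label{gauge}
(u,W)\mapsto(e^{it}u,e^{2it}W),\qquad t\in\RR,
\end{equation}
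we may assume $u(0)>0$. Put $\psi=\partial_d\re W$. On $\partial D$ we have $\nabla^2\re W=\re(\chi_2u^2)\,\nu\otimes\nu$. Hence $\partial_d\psi(0)>0$ and
\[
\Delta\psi=\partial_d\re(\chi_2u^2-4\omega^2q_2W)\ \text{ in }D,\qquad\psi=0,\quad|\nabla\psi|^2=\re(\chi_2u^2)\,\partial_d\psi\ \text{ on }\partial D .
\]
Use $z=(x',\psi(x))$ as coordinates in $D$ near the origin, with inverse $x=(z',h(z))$, $z_d\ge0$. Parametrize the exterior by $x=(z',h(z)-Kz_d)$, where $K>\partial_dh(0)$. Let $u^i,u^e$ be the interior and exterior parts of $u$ in these coordinates.

Then $h$ and the real and imaginary parts of $W,u^i,u^e$ form a $C^3$ solution of a second order quasilinear system in a half ball. The boundary conditions on $z_d=0$ are
\[
1+|\nabla'h|^2=\re\big(\chi_2(u^i)^2\big)\partial_dh,\qquad W=0,\qquad u^i=u^e,\qquad\frac{\partial_du^i}{\partial_dh}=\frac{\partial_du^e}{\partial_dh-K}.
\]
The equation for $h$ contains no second derivatives of the other unknowns, and its boundary condition contains no derivatives of them. The principal part of the linearization at the origin is therefore triangular. Since $\nabla'h(0)=0$, its diagonal blocks are, after linear changes of $z_d$, three problems for the Laplacian: the Neumann problem for $h$, the Dirichlet problem for $W$, and the matching of Cauchy data across a hyperplane for $(u^i,u^e)$. Each is elliptic and satisfies the complementing condition. Hence $h$ is smooth, respectively analytic, up to $z_d=0$. The boundary is the graph $x_d=h(x',0)$.
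\end{proof}

\section{Existence with an entire incident wave}\label{S6}

\subsection{The main idea and the functional setting}

Fix $\omega\in(\omega_*,\omega_*+\delta)$. Let $(u_0,W_0)$ be the solution of \eqref{sys} from Theorem~\ref{T1}, and let $m_0$ be given by \eqref{m}. The function
\[
V_0=u_0-(\re G)*(1_Dm_0)
\]
is real, is smooth on $\oD$, and solves the Helmholtz equation in $D$. We shall replace $V_0$ by a nearby real Herglotz wave $V$ and treat the domain as an unknown. Suppose that we find a real solution of \eqref{sys} on a domain $D'$ with
\begin{equation}\label{LS}
u=V+(\re G)*(1_{D'}m)\qquad\text{in }D'.
\end{equation}
Since $\im G(x)$ is a constant multiple of $\int_{S^{d-1}}e^{i\omega x\cdot\xi}\,dS(\xi)$, the function
\[
u^{\rm in}=V-i(\im G)*(1_{D'}m)
\]
is a Herglotz wave, and $u=u^{\rm in}+G*(1_{D'}m)$. This formula extends $u$ to $\RR^d$. Extending $W$ by zero, we obtain (N1) for $D'$.

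The use of $\re G$ keeps the problem real. This matters, because the position of the boundary supplies only one real unknown function. We also need the following known approximation result (cf.\ \cite{Weck}), whose proof is recalled in the Appendix.

\begin{lemma}\label{LRunge}
Every real solution $V\in C^\infty(\oD)$ of $(\Delta+\omega^2)V=0$ is a limit of real Herglotz waves in $C^k(\oD)$, for each $k$.
\end{lemma}

Extend $V_0$ and the coefficients to functions in $C_c^\infty(\RR^d)$. Fix an integer $s>d/2+j+6$, and consider the real spaces
\[
\CS=H^{s+1}(D)\times\big(H^{s+2}(D)\cap H_0^1(D)\big),\qquad\mathcal T=H^{s+1}(D)\times H^s(D).
\]
To avoid a loss of derivatives, we let a single unknown describe both the change of $W$ and the change of the domain. A device of this kind is used in \cite{FMW}.

Let $\zeta$ be a smooth vector field equal to $\nu$ on $\partial D$. The function $\zeta\cdot\nabla W_0$ vanishes on $\partial D$, with normal derivative $\chi_2u_0^2>0$. In a collar it is therefore a smooth nonvanishing multiple of $\rho$. Let $\theta$ be a cutoff supported in that collar and equal to one near $\partial D$. For small $(v,z)\in\CS$ define
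\begin{gather*}
X=-\frac{\theta z}{\zeta\cdot\nabla W_0}\,\zeta,\qquad\Phi={\rm id}+X,\qquad\tilde u=u_0+v+X\cdot\nabla u_0,\\
\tilde W=W_0+z+X\cdot\nabla W_0=W_0+(1-\theta)z .
\end{gather*}
By Hardy's inequality, $z\mapsto X$ is bounded into $H^{s+1}$. Also $z\mapsto\rho X$ is bounded into $H^{s+2}$. We extend $X$, by a fixed extension operator, to a field supported in a compact subset of a ball $B\supset\oD$.

Write $\Delta_\Phi f=(\Delta(f\circ\Phi^{-1}))\circ\Phi$ and
\[
S_\Phi f=\big(G*(1_{\Phi(D)}\,f\circ\Phi^{-1})\big)\circ\Phi,\qquad\tilde m=\big(\omega^2(q_1\circ\Phi-1)-(\chi_1\circ\Phi)\tilde W\big)\tilde u .
\]
For real $V\in C_b^{s+3}(\RR^d)$ let
\[
\CF(v,z,V)=\begin{pmatrix}\tilde u-V\circ\Phi-\re S_\Phi\tilde m\\[.03in]
\Delta_\Phi\tilde W+4\omega^2(q_2\circ\Phi)\tilde W-(\chi_2\circ\Phi)\tilde u^2\end{pmatrix}.
\]
Then $\CF(0,0,V_0)=0$. Suppose that $\CF(v,z,V)=0$ and that $V$ agrees with a Herglotz wave on $D'=\Phi(D)$. Then $u=\tilde u\circ\Phi^{-1}$ and $W=\tilde W\circ\Phi^{-1}$ satisfy \eqref{LS} and \eqref{sys} on $D'$. The boundary conditions hold because $\tilde W=W_0$ near $\partial D$.

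\subsection{The derivative of $\CF$}

\begin{lemma}\label{LC1}
The map $\CF:\CS\times C_b^{s+3}\to\mathcal T$ is $C^1$ near $(0,0,V_0)$. Its derivative there is $(v,z,\dot V)\mapsto A(v,z)-(\dot V,0)$, where
\[
A(v,z)=\begin{pmatrix}v-(\re G)*\big(1_D\dot m+m_0(X\cdot\nu)\,dS_{\partial D}\big)\\[.03in]\Delta z+4\omega^2q_2z-2\chi_2u_0v\end{pmatrix}
\]
and $\dot m=(\omega^2(q_1-1)-\chi_1W_0)v-\chi_1u_0z$. The operator $A:\CS\to\mathcal T$ is Fredholm.
\end{lemma}

\begin{proof}
The spaces $H^k$, $k\ge s-1$, are algebras, and $(V,X)\mapsto V\circ\Phi$ is $C^1$ into $H^{s+1}$. So only $\Delta_\Phi\tilde W$ and $S_\Phi$ need attention.

The function $\Delta_\Phi\tilde W$ is a sum of terms $a(\nabla X)\partial^2\tilde W$ and $a(\nabla X)(\partial^2X)\partial\tilde W$, with $a$ smooth. Write
\[
(\partial^2X)\,\partial\tilde W=(\rho\,\partial^2X)(\partial\tilde W/\rho).
\]
The first factor is in $H^s$, because $\rho X\in H^{s+2}$ and $X\in H^{s+1}$. The second is in $H^{s+1}$, because $\tilde W=W_0$ near $\partial D$ and $\nabla W_0=0$ on $\partial D$. Both are continuous affine functions of $z$. Hence $z\mapsto\Delta_\Phi\tilde W$ is smooth into $H^s$.

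Next, $Z=S_\Phi f$ solves $(\Delta_\Phi+\omega^2)Z=-1_Df$ in $D$ and in $B\setminus\oD$. Its Cauchy data match across $\partial D$, and it satisfies the outgoing Dirichlet-to-Neumann condition on $\partial B$. These side conditions do not depend on $\Phi$. On piecewise $H^{s+1}$ functions satisfying them, $\Delta_\Phi+\omega^2$ is a smooth family of operators into piecewise $H^{s-1}$ functions. It is invertible at $\Phi={\rm id}$. So $S_\Phi:H^{s-1}(D)\to H^{s+1}(D)$ depends smoothly on $z$.

For smooth $(v,z)$, the formula for $A$ follows from the chain rule and the rule for differentiating an integral over a moving domain. The terms containing $X\cdot\nabla$ cancel, since $\CF(0,0,V_0)=0$. The formula extends to $\CS$ by density.

Finally, the volume potential in $A$ is bounded into $H^{s+3}(D)$. The single layer has density in $H^{s+1/2}(\partial D)$, and is bounded into $H^{s+2}(D)$. So $A$ is a compact perturbation of the isomorphism $(v,z)\mapsto(v,\Delta z)$.
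\end{proof}

\begin{lemma}\label{Lonto}
There is a finite dimensional space $\CH$ of real Herglotz waves such that the map
\begin{equation}\label{der}
\CS\times\CH\to\mathcal T,\qquad(v,z,H)\mapsto A(v,z)-(H,0),
\end{equation}
is onto, and its kernel contains an element with $X\cdot\nu<0$ on $\partial D$.
\end{lemma}

\begin{proof}
Let $f,g\in C^\infty(\oD)$ and $h\in C^\infty(\partial D)$. By Proposition~\ref{Pnondeg} and Lemma~\ref{Lreg}, after subtracting a smooth function with Cauchy data $(0,h)$, we find smooth $v,z$ with
\begin{gather*}
(\Delta+\omega^2)v+\dot m=(\Delta+\omega^2)f,\qquad\Delta z+4\omega^2q_2z-2\chi_2u_0v=g\qquad\text{in }D,\\
z=0,\qquad\partial_\nu z=h\qquad\text{on }\partial D .
\end{gather*}
The first equation says that
\begin{equation}\label{solve}
A(v,z)-(\dot V,0)=(f,g)
\end{equation}
for some real solution $\dot V\in C^\infty(\oD)$ of the Helmholtz equation. By Lemma~\ref{LRunge}, the range of $A$ and the pairs $(H,0)$, with $H$ a real Herglotz wave, span a dense subspace of $\mathcal T$. The range of $A$ is closed and has finite codimension. Hence \eqref{der} is onto for some finite dimensional $\CH$. Fix a bounded right inverse.

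Now take $f=g=0$ and $h=\chi_2u_0^2$. Then $X\cdot\nu=-\partial_\nu z/(\chi_2u_0^2)=-1$. In \eqref{solve}, replace $\dot V$ by a close Herglotz approximation, and remove the resulting error with the right inverse. If the error is small, we still have $X\cdot\nu<0$. It remains to add the approximating wave to $\CH$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{T3}}

\noindent\emph{Part (i).} Herglotz approximations of $V_0$ are controlled only on $\oD$, so we first move the boundary inward. By Lemma~\ref{Lonto} and the implicit function theorem, there is a $C^1$ curve of zeros $(v_t,z_t,V_0+H_t)$ of $\CF$, with $H_t\in\CH$, which starts at $(0,0,V_0)$ and is tangent to the kernel element of that lemma. For small $t>0$ we have $\Phi_t(\oD)\subset D$. Fix $t>0$ so small that, in addition, $\|\Phi_t-{\rm id}\|_{C^j}<\eta$, $\tilde u>0$ on $\partial D$, and the derivative of $\CF$ in the directions $\CS\times\CH$ is still onto.

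By Lemma~\ref{LRunge} there are real Herglotz waves $V^n\to V_0$ in $C^{s+3}(\oD)$. Let $\mathcal E:C^{s+3}(\oD)\to C_b^{s+3}(\RR^d)$ be a bounded extension operator, and put $\hat V^n=V_0+\mathcal E(V^n-V_0)$. Then $\hat V^n=V^n$ on $D$, and $\hat V^n\to V_0$ in $C_b^{s+3}$.

A second application of the implicit function theorem gives zeros $(v^n,z^n,\hat V^n+H^n)$ of $\CF$, with $H^n\in\CH$, that converge to $(v_t,z_t,V_0+H_t)$. For large $n$ the corresponding map satisfies $\|\Phi-{\rm id}\|_{C^j}<\eta$ and $\Phi(\oD)\subset D$. On $D'=\Phi(D)$ the function $\hat V^n+H^n$ equals the Herglotz wave $V^n+H^n$. So \eqref{sys} and \eqref{LS} hold on $D'$.

We have $u>0$ on $\partial D'$, and hence $W\not\equiv0$. By the choice of $s$, Proposition~\ref{Pfb} applies and shows that $\partial D'$ is smooth. This proves (i).

\medskip\noindent\emph{Part (ii).} We raise $\omega_*$ by cutting thin channels into $D$. Take a grid of cubes of side $\ell$. At the center of each cube contained in $D$, place a flat closed $(d-1)$-dimensional disc of radius $\ell/4$. Let $K$ be the union of the discs. Then
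\[
\int_D|f|^2\le C\ell^2\int_D|\nabla f|^2,\qquad f\in H_0^1(D\setminus K).
\]
On each cube this is Poincar\'e's inequality. The rest of $D$ lies within distance $\sqrt d\,\ell$ of $\partial D$, and there it follows from Hardy's inequality. Fix $\ell$ so small that every subdomain of $D\setminus K$ has $\omega_*>\omega$.

Join the centers of the discs to the exterior by disjoint smooth arcs, each crossing $\partial D$ once and transversally. We move $D$ by two successive flows. The first runs inward along the arcs, until all the centers lie outside the closure of the moving domain. The second is generated by a field supported near the discs and equal to $x-x_i$ on the disc with center $x_i$. In backward time it contracts each disc to its center, so after a finite time the moving domain misses $K$.

Both fields can be supported in an open set of measure less than $\eta/2$, and chosen so that they nowhere point outward on $\partial D$. We obtain a smooth isotopy of admissible domains $D_t\subset D$, $0\le t\le 1$, with
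\[
D_0=D,\qquad|D\setminus D_t|<\eta/2,\qquad\omega_*(D_0)<\omega<\omega_*(D_1).
\]
Let $\delta$ be the uniform constant of Remark~\ref{Runif}. By continuity, $\omega-\delta<\omega_*(D_t)<\omega$ for some $t$. Part (i), applied to this $D_t$ with a sufficiently small deformation, completes the proof. \qed

\section{Proof of Theorem~\ref{T4}}\label{S7}

\noindent\emph{Part (i).} The equation $(\Delta+4\omega^2q_2)\psi=0$ has a solution $\psi\in C^\infty(\oD)$ that is positive in $D$. Take $\varphi$ if $\omega=\omega_*$, and the solution with boundary value $1$ otherwise. Green's formula gives $\int_{D'}\chi_2u^2\psi=0$, so $u=0$. Then $W=0$ by unique continuation.

\medskip\noindent\emph{Part (ii).} We use the transversality method of \cite{Smale,Uhl}. Write $\mathbf c=(q_1,q_2,\chi_1,\chi_2)$, and write \eqref{sys} as $\mathcal G(u,W,\omega,\mathbf c)=0$. Here $(u,W)\in\CX$, $\mathcal G$ takes values in $\CY$, and these spaces of complex functions are regarded as real Banach spaces. The map $\mathcal G$ is smooth, even for the $C^2$ norm on $\mathbf c$. Let $\CZ$ be the set of its zeros with $0<\omega<\omega_*$ and with $u$ nowhere zero on $\partial D$. At such a zero, $\partial_{(u,W)}\mathcal G$ is Fredholm of index at most zero, by Lemmas~\ref{LFred} and \ref{Lreg}.

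\begin{lemma}
At each point of $\CZ$, the derivative of $\mathcal G$ with respect to $(u,W,\mathbf c)$ is onto.
\end{lemma}

\begin{proof}
Otherwise a nonzero functional $(f,g)\mapsto\re(\langle a_1,f\rangle+\langle a_2,g\rangle)$, with $a_1\in L^{p'}$ and $a_2\in(W^{2,p})^*$, annihilates the range. In $D$ the pair $a=(a_1,a_2)$ solves the adjoint system. So it is smooth there and satisfies $|\Delta a|\le C|a|$.

Suppose $a$ vanishes on a nonempty open set. Then it vanishes in $D$, by unique continuation. The functional $a_2$ then annihilates both $C_c^\infty(D)$ and $\chi_2u\,W^{2,p}$. These span a dense subspace of $W^{2,p}$, because $u\ne0$ near $\partial D$. So the whole functional is zero, contrary to assumption. Hence $a\neq0$ on a dense subset of $D$.

Varying the four coefficients gives
\[
\re(a_1u)=\re(a_1W\overline u)=\re(a_2W)=\re(a_2u^2)=0 .
\]
It follows that $|a_1|^2u^2\overline W$ and $|a_2|^2u^2\overline W$ are real. Therefore $u^2\overline W$ is real throughout $D$.

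Near $\partial D$ we have $W=\frac12\chi_2u^2\,{\rm dist}(x,\partial D)^2(1+o(1))$, so $u^2\overline W>0$ in a collar. Let $O$ be a component of $\{W\ne0\}$ that meets this collar. The function
\[
u_-=\tfrac12\big(u-\overline u\,W/|W|\big)
\]
is smooth in $O$. It equals $u$ where $u^2\overline W<0$, and it vanishes elsewhere. Since $|\Delta u|\le C|u|$, we have $|\Delta u_-|\le C|u_-|$ almost everywhere in $O$. By unique continuation $u_-=0$, that is, $u^2\overline W\ge0$ in $O$.

Finally, test the second equation of \eqref{sys} with $1_O\overline W\in H_0^1(D)$. This gives
\[
\int_O\big(|\nabla W|^2-4\omega^2q_2|W|^2\big)=-\int_O\chi_2u^2\overline W<0,
\]
which is impossible for $\omega<\omega_*$.
\end{proof}

By the Fredholm property, near each point of $\CZ$ a finite dimensional space $N$ of smooth coefficient variations suffices for surjectivity. Fredholm maps are locally proper. So the point has a small closed neighborhood $\mathcal U$ in $\CZ$ on which the projection to $\mathbf c$ is proper.

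Consider the set of $\mathbf c$ for which $\partial_{(u,W,\omega)}\mathcal G$ fails to be onto at some point of $\mathcal U$ above $\mathbf c$. This set is closed. By Sard's theorem it meets each translate of $N$ in a null set, so it is nowhere dense. Countably many such neighborhoods cover $\CZ$.

For $\mathbf c$ outside a meagre set, the fiber of $\CZ$ above $\mathbf c$ is therefore a manifold of dimension at most one. It is separable, so it has countably many components. The circle action \eqref{gauge} on it is free, so each component is a single orbit. Since $\omega$ is constant on orbits, part (ii) follows. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{Lprofile}}

The profile equations are the one-dimensional Schr\"odinger--Newton system. We use a shooting argument of the kind applied to that system in \cite{CSV}. Solve the equations with $U(0)=1$, $U'(0)=\sigma$ and $P(0)=P'(0)=0$. Then $P\ge0$, and $UU'$ is nondecreasing, because $(UU')'=U'^2+PU^2$.

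Let $\Sigma_-$ be the set of $\sigma$ for which $U$ takes a negative value. Let $\Sigma_+$ be the set for which $U>0$ and $U'>0$ at some point. Both sets are open, and the monotonicity of $UU'$ shows that they are disjoint. Clearly $(0,\infty)\subset\Sigma_+$. Also $-2\in\Sigma_-$: as long as $0\le U\le1$ and $y\le1$, we have $U''\le1/2$, and so $U\le1-2y+y^2/4$. Hence $U$ reaches zero, and it changes sign because its zeros are simple.

Choose $\sigma$ in neither set. Then $0<U\le1$ and $U'\le0$, so the solution is global. Since $U''>0$ for $y>0$, in fact $U'<0$. The convex function $P$ tends to infinity, and comparison with $e^{-Ky}$ gives $U=O(e^{-Ky})$ for every $K$. Thus $P'(\infty)=\int_0^\infty U^2$ is finite and positive, and the equations give the decay of the derivatives. The scaling $(k^2U(k\,\cdot),k^2P(k\,\cdot))$ normalizes $P'(\infty)$ to one. \qed

\subsection{Proof of Lemma~\ref{LLiou}}

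The system for $(v,-w)$ is cooperative, and $(-U',P')$ is a positive solution of it. We first turn this into a bound.

\medskip\noindent\emph{Claim.} Let $f,g\ge0$ be bounded and continuous on $\overline{\RR^d_+}$. Suppose that
\[
(-\Delta+P)f\le Ug,\qquad-\Delta g\le2Uf
\]
in the sense of distributions, and that $f\le M$ and $g=0$ on $\{y=0\}$. Then $f+g\le CM$, where $C$ depends only on the profile.

\medskip
We use the fact that a bounded subsolution of $-\Delta$ or of $-\Delta+P$ in a half space is nonpositive if it is nonpositive on the boundary. Since $-\Delta g$ is at most a multiple of $e^{-y}$, the function $g$ is at most a multiple of $1-e^{-y}$. Both $P'$ and $Z=-2Q$ are comparable to $\min(y,1)$. So $N=\sup g/P'$ is finite. Put $\kappa=(M+NU'(0))/U(0)$. We have
\[
(-\Delta+P)(-U')=UP',\qquad(-\Delta+P)U=0,\qquad-\Delta P'=-2UU',\qquad-\Delta Z=2U^2 .
\]
Comparison gives first $f\le-NU'+\kappa U$, and then $g\le NP'+\kappa Z$. If $\kappa<0$, the last inequality contradicts the definition of $N$. So $\kappa\ge0$, which gives $N\le M/|U'(0)|$ and $\kappa\le M/U(0)$. The claim follows.

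Now allow complex solutions of \eqref{half}, in the class of the lemma. By Kato's inequality the claim applies to $(|v|,|w|)$, and so
\begin{equation}\label{trace}
\|v\|_{L^\infty}+\|w\|_{L^\infty}\le C\|v(\cdot,0)\|_{L^\infty}.
\end{equation}
Let $\mathcal M\subset L^\infty(\RR^{d-1})$ be the space of traces $v(\cdot,0)$ of these solutions. It is translation invariant. By \eqref{trace} and \eqref{local}, a sequence of solutions with uniformly bounded traces has a subsequence that converges, in $C^1$ on bounded sets, to a solution in the same class. So the unit ball of $\mathcal M$ is weak-$*$ closed. By the Krein--\v Smulian theorem, $\mathcal M$ is weak-$*$ closed.

Wiener's Tauberian theorem states, in its dual form, that every nonzero weak-$*$ closed translation invariant subspace of $L^\infty(\RR^{d-1})$ contains a character $e^{i\xi\cdot x'}$, $\xi\in\RR^{d-1}$ \cite[Chapter~7]{Rudin}. Suppose $\mathcal M\ne\{0\}$, and take a solution whose trace is a character. By \eqref{trace}, a solution is determined by its trace. So this solution has the form $(v,w)=e^{i\xi\cdot x'}(f(y),-g(y))$, where
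\begin{gather*}
-f''+(P+|\xi|^2)f=Ug,\qquad-g''+|\xi|^2g=2Uf,\\
f(0)=1,\qquad g(0)=g'(0)=0 .
\end{gather*}
Taking real parts, we may assume that $f$ and $g$ are real. By Kato's inequality their negative parts satisfy the claim with $M=0$. Hence $g\ge0$. But $g(0)=g'(0)=0$ and $g''(0)=-2U(0)<0$, a contradiction. Therefore $\mathcal M=\{0\}$, and \eqref{trace} finishes the proof. \qed

\subsection{Proof of Lemma~\ref{LRunge}}

The real part of a Herglotz wave is a Herglotz wave. By the Sobolev embedding it is thus enough to approximate $V$ by complex Herglotz waves in each $H^k(D)$. A functional on $H^k(D)$ is a distribution $T\in H^{-k}(\RR^d)$ supported in $\oD$. If $T$ annihilates all Herglotz waves, then $Z=G*T$ has zero far field. By Rellich's lemma and the connectedness of the exterior, $Z\in H^{2-k}(\RR^d)$ is supported in $\oD$. Since $\partial D$ is smooth, $Z$ is a limit in $H^{2-k}$ of functions in $C_c^\infty(D)$. Extending $V$ smoothly, we obtain
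\[
\langle T,V\rangle=-\langle Z,(\Delta+\omega^2)V\rangle=0 .
\]
The Hahn--Banach theorem completes the proof. \qed

\end{document}
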